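\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\End}{{\rm End}}
\newcommand{\Span}{{\rm Span}}
\newcommand{\e}{\varepsilon}

\title{{\bf The classification of Leonard triples and\\ Leonard $n$-tuples over an arbitrary field}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Leonard $n$-tuple consists of $n$ linear transformations of a finite-dimensional vector space, each of which has an eigenbasis on which all the others are irreducible tridiagonal. Huang classified the Leonard triples of QRacah type over an algebraically closed field. We classify all Leonard $n$-tuples with $n\geq 3$ up to isomorphism, with no restriction on the type, the field or the dimension. In dimension at least three, a Leonard triple is either a symmetric power of a triple of $2\times 2$ matrices, or its third member is given by a single formula in the first two. We obtain normal forms, two of which occur only in characteristic two. For $n\geq 4$ every Leonard $n$-tuple of dimension at least two is a symmetric power.
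\end{abstract}

\section{Leonard pairs, Leonard triples and Leonard $n$-tuples}

Throughout, $\F$ is a field, $d\geq 0$ is an integer, and $V$ is a vector space over $\F$ of dimension $d+1$. Matrix indices run from $0$ to $d$. A matrix $X$ is {\it tridiagonal} if $X_{ij}=0$ for $|i-j|>1$, and {\it irreducible tridiagonal} if in addition $X_{ij}\neq 0$ for $|i-j|=1$.

\begin{defn}
Let $n\geq 2$. A sequence $(A_1,\ldots,A_n)$ in $\End(V)$ is a {\it Leonard $n$-tuple} of {\it diameter} $d$ if for each $k$ there is a basis of $V$ in which $A_k$ is diagonal and every other member is irreducible tridiagonal. Such a basis is {\it standard} for $A_k$, and the diagonal entries of $A_k$ in it form an {\it eigenvalue sequence} of $A_k$.
\end{defn}

For $n=2$ and $n=3$ these are the Leonard pairs of Terwilliger \cite{T01} and the Leonard triples of Curtin \cite{Cur}. Two tuples are {\it isomorphic} if some linear bijection intertwines their corresponding members. An {\it affine transform} of $X\in\End(V)$ is an element $\lambda X+\mu I$ with $\lambda\neq0$. Two tuples are {\it affinely isomorphic} if they become isomorphic after each member is replaced by a suitable affine transform.

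Call $X\in \End(V)$ {\it multiplicity-free} if it has $d+1$ distinct eigenvalues in $\F$. The members of a Leonard $n$-tuple are multiplicity-free \cite[Lemma 1.3]{T01}. Hence a standard basis is unique up to rescaling its vectors and reversing their order.

\begin{lem}\label{irr}
Let $X$ be a diagonal matrix with distinct diagonal entries and let $Y$ be tridiagonal. Then $Y$ is irreducible tridiagonal if and only if $X,Y$ have no common invariant subspace other than $0$ and the whole space.
\end{lem}
\begin{proof}
The $X$-invariant subspaces are those spanned by subsets of the basis. A proper nonzero one is $Y$-invariant for some subset exactly when some $Y_{ij}$ with $|i-j|=1$ vanishes.
\end{proof}

Leonard triples have so far been classified one type at a time. Curtin \cite{Cur} treated the modular ones. Huang \cite{H12} treated the QRacah type, for $d\geq3$ and $\F$ algebraically closed. Gao, Wang and Hou \cite{GWH} treated the Racah type, and Gao, Hou, Kang and their coauthors treated the Krawtchouk and Bannai/Ito types. The introduction of \cite{T17} lists these papers and those that divide the problem into the four types, and describes them together as a classification. To our knowledge that classification assumes $d\geq 3$ and $\F$ algebraically closed, and, apart from \cite{H12}, characteristic zero. We know of no earlier classification for $n\geq4$.

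Our main results are Theorem~\ref{main}, which classifies the Leonard triples over every field for $d\geq2$, Theorem~\ref{normal}, which lists their normal forms, and Theorem~\ref{tuples}, which covers $n\geq4$. The cases $d\leq1$ are settled at the start of Section~\ref{s:K}. We use Huang's construction of triples as an input, and we follow \cite{H12} in expanding the third member in the basis of Lemma~\ref{NT}. We do not use the other classifications.

\section{The parameter array of a Leonard pair}

This section states the three known results that we need. The first concerns the bidiagonal matrices whose only possibly nonzero entries are
\begin{equation}\label{split}
A_{ii}=\theta_i,\qquad A_{i,i-1}=1,\qquad B_{ii}=\theta_i^*,\qquad B_{i-1,i}=\varphi_i .
\end{equation}

\begin{lem}\label{PA} {\rm (\cite{T01}; see also \cite[Section 2]{H12}).}
Let $(A,B)$ be a Leonard pair with eigenvalue sequences $\{\theta_i\}_{i=0}^d$, $\{\theta_i^*\}_{i=0}^d$. There are unique scalars $\{\varphi_i\}_{i=1}^d$ such that $A,B$ have the form \eqref{split} in some basis. Let $\{\phi_i\}_{i=1}^d$ be the scalars obtained in place of $\{\varphi_i\}$ when $\{\theta_i\}$ is reversed. Reversing $\{\theta_i^*\}$ instead gives $\{\phi_{d-i+1}\}$. The {\rm parameter array} $(\theta,\theta^*,\varphi,\phi)$ satisfies the following, where $\vartheta_i=\sum_{h=0}^{i-1}(\theta_h-\theta_{d-h})/(\theta_0-\theta_d)$.
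\begin{description}
\item[{\rm (PA1)}] The $\theta_i$ are distinct, and so are the $\theta_i^*$.
\item[{\rm (PA2)}] $\varphi_i\phi_i\neq0$ for $1\leq i\leq d$.
\item[{\rm (PA3)}] $\varphi_i=\phi_1\vartheta_i+(\theta_i^*-\theta_0^*)(\theta_{i-1}-\theta_d)$ for $1\leq i\leq d$.
\item[{\rm (PA4)}] $\phi_i=\varphi_1\vartheta_i+(\theta_i^*-\theta_0^*)(\theta_{d-i+1}-\theta_0)$ for $1\leq i\leq d$.
\item[{\rm (PA5)}] For some $\beta\in\F$ we have $\theta_{i-2}-\theta_{i+1}=(\beta+1)(\theta_{i-1}-\theta_i)$ for $2\leq i\leq d-1$, and $\{\theta_i^*\}$ obeys the same recurrence.
\end{description}
Conversely, if scalars satisfy {\rm (PA1)--(PA5)}, then \eqref{split} is a Leonard pair with that parameter array.
\end{lem}

In particular $\theta,\theta^*,\varphi_1$ determine the pair up to isomorphism. Passing to $\lambda A+\mu I$, $\lambda^*B+\mu^*I$ multiplies each $\varphi_i$ and $\phi_i$ by $\lambda\lambda^*$.

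\begin{lem}\label{NT} {\rm (\cite[Theorem 3.2]{NT07}).}
Let $(A,B)$ be a Leonard pair with $d\geq2$. Then $I$, $A$, $B$, $AB$, $BA$ is a basis for the space of elements of $\End(V)$ that are tridiagonal in the standard bases of both $A$ and $B$.
\end{lem}

For a nonzero scalar $x$ write $[x]_\pm=x\pm x^{-1}$. For nonzero $a,b,c,q$ with $q^4\neq1$ put
\begin{equation}\label{qR}
\begin{gathered}
\theta_i=[aq^{2i-d}]_+,\qquad \theta_i^*=[bq^{2i-d}]_+,\qquad \theta_i^\e=[cq^{2i-d}]_+,\\
\varphi_i=[q^i]_-[q^{d-i+1}]_-\big([c]_+-[abq^{2i-d-1}]_+\big),\\
\phi_i=[q^i]_-[q^{d-i+1}]_-\big([c]_+-[a^{-1}bq^{2i-d-1}]_+\big).
\end{gathered}
\end{equation}
Define $A,B$ by \eqref{split}, and define
\begin{equation}\label{qC}
C=\frac{[a]_+[b]_++[c]_+[q^{d+1}]_+}{[q]_+}\,I-\frac{qAB-q^{-1}BA}{[q^2]_-}.
\end{equation}

\begin{lem}\label{Huang} {\rm (\cite[Sections 7, 14]{H12} for $d\geq3$; \cite[Sections 4, 5.1]{H15} or \cite[Section 5]{T17} for all $d$).}
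Let the field be algebraically closed and let $q$ not be a root of unity. Suppose that
\[
a^2,b^2,c^2\notin\{q^{2d-2},q^{2d-4},\ldots,q^{2-2d}\},\qquad
abc,\,a^{-1}bc,\,ab^{-1}c,\,abc^{-1}\notin\{q^{d-1},q^{d-3},\ldots,q^{1-d}\}.
\]
Then $(A,B,C)$ is a Leonard triple, $(\theta,\theta^*,\varphi,\phi)$ is a parameter array of $(A,B)$, and $\{\theta_i^\e\}$ is an eigenvalue sequence of $C$.
\end{lem}

\section{The Askey-Wilson relation and an element $H_t$}

In this section $d\geq2$ and $(A,B)$ is a Leonard pair with eigenvalue sequences $\theta,\theta^*$. Call $\beta\in\F$ {\it admissible} if it satisfies (PA5). For $d=2$ every $\beta$ is admissible. For $d\geq3$ exactly one is, and either sequence alone determines it. Thus all pairs inside a Leonard $n$-tuple have the same admissible scalars.

Fix an admissible $\beta$. By (PA5) the scalar
\[
\gamma_A=\theta_{i-1}-\beta\theta_i+\theta_{i+1}\qquad(1\leq i\leq d-1)
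\]
does not depend on $i$. Put
\[
P_A(x,y)=x^2-\beta xy+y^2-\gamma_A(x+y)-\varrho_A,\qquad \Delta_A=\gamma_A^2+(2-\beta)\varrho_A,
\]
where $\varrho_A$ is chosen so that $P_A(\theta_0,\theta_1)=0$. Since $P_A$ is symmetric and $P_A(\theta_{i-1},\theta_i)=P_A(\theta_{i+1},\theta_i)$, we have $P_A(\theta_i,\theta_j)=0$ whenever $|i-j|=1$. These objects are unchanged when $\theta$ is reversed. We use the same notation for the other members of a tuple.

For a polynomial $F=\sum c_{rs}x^ry^s$ and $X\in\End(V)$ write $F\circ X=\sum c_{rs}A^rXA^s$. In a standard basis for $A$ we have $(F\circ X)_{ij}=F(\theta_i,\theta_j)X_{ij}$.

The next lemma is one of the Askey-Wilson relations of \cite{TV}. We include a proof, since for $d=2$ we need it for every $\beta$.

\begin{lem}\label{AW}
$P_A\circ B-\gamma_BA^2\in\Span(I,A)$.
\end{lem}
\begin{proof}
This element is diagonal in a standard basis for $A$, so it equals $p(A)$ for a polynomial $p$ of degree at most $d$. Now use a standard basis for $B$. The $(i,j)$-entry of the element is zero if $|i-j|>2$. If $|i-j|=2$ and $k$ lies between $i$ and $j$, it is $(A^2)_{ij}(\theta_i^*-\beta\theta_k^*+\theta_j^*-\gamma_B)=0$. So $p(A)$ is tridiagonal. But $A$ is irreducible tridiagonal, so if $p\neq0$ then the $(0,\deg p)$-entry of $p(A)$ is nonzero. Hence $\deg p\leq1$.
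\end{proof}

\begin{defn}
Let $0\neq t\in\F$ be such that $\beta=t+t^{-1}$ is admissible. Using this $\beta$, define
\[
H_t=H_t(A,B)=(1-t)(AB-tBA)+t(\gamma_BA+\gamma_AB).
\]
\end{defn}

Thus $H_t=t\gamma_BA+L_t\circ B$, where $L_t(x,y)=(1-t)(x-ty)+t\gamma_A$. From $t(2-\beta)=-(1-t)^2$ we obtain
\begin{equation}\label{LL}
L_t(x,y)L_t(y,x)=t^2\big((2-\beta)P_A(x,y)+\Delta_A\big).
\end{equation}

\begin{lem}\label{H}
The following hold.
\begin{enumerate}
\item[{\rm (i)}] Replacing $A,B$ by affine transforms replaces $H_t$ by an affine transform.
\item[{\rm (ii)}] $H_t$ is irreducible tridiagonal in the standard bases of both $A$ and $B$ if and only if $\Delta_A\Delta_B\neq0$.
\item[{\rm (iii)}] Suppose $t=q^{-2}\neq\pm1$, and work in any algebraically closed field containing $q$ and the $\theta_i$. Then $\Delta_A\neq0$ if and only if $\theta_i=\lambda[aq^{2i-d}]_++\mu$ for some $\mu$ and some nonzero $\lambda,a$.
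\end{enumerate}
\end{lem}
\begin{proof}
We have $H_t(A,B)=t^2H_{1/t}(B,A)$, so in (i) and (ii) it is enough to consider $A$.

(i) Replacing $A$ by $\lambda A+\mu I$ turns $\gamma_A$ into $\lambda\gamma_A+(2-\beta)\mu$, and so turns $H_t$ into $\lambda H_t+t\mu\gamma_BI$.

(ii) For $i\neq j$ we have $(H_t)_{ij}=L_t(\theta_i,\theta_j)B_{ij}$. By \eqref{LL}, $L_t(\theta_i,\theta_j)L_t(\theta_j,\theta_i)=t^2\Delta_A$ for $|i-j|=1$.

(iii) Solving the recurrence gives $\theta_i=\mu+\alpha t^{-i}+\alpha't^i$ with $\gamma_A=(2-\beta)\mu$. Then $L_t(\theta_0,\theta_1)=(1-t)(1-t^2)\alpha'$ and $L_t(\theta_1,\theta_0)=(1-t)(t^{-1}-t)\alpha$. So $\Delta_A\neq0$ if and only if $\alpha\alpha'\neq0$, which is equivalent to the stated form.
\end{proof}

\section{Leonard $n$-tuples of Krawtchouk type}\label{s:K}

A Leonard $n$-tuple of diameter $0$ is an arbitrary sequence of $n$ scalars. A Leonard $n$-tuple of diameter $1$ is a sequence of $n$ multiplicity-free elements of $\End(\F^2)$ whose $2n$ eigenspaces are distinct. Its isomorphism class is therefore a ${\rm PGL}_2(\F)$-orbit of sequences of $n$ disjoint two-element subsets of $\mathbb{P}^1(\F)$, where the two points of each subset are labelled by distinct scalars.

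Let $u,v$ be a basis of $\F^2$ and let $S^d$ be the space of homogeneous polynomials of degree $d$ in $u,v$. Each $X\in\End(\F^2)$ extends to a derivation of $\F[u,v]$, whose restriction to $S^d$ we call $\rho(X)$. The map $\rho$ is a Lie algebra homomorphism with $\rho(I)=dI$. Its connection with Leonard pairs is well known \cite{NT12}.

\begin{defn}
A tuple has {\it Krawtchouk type} if ${\rm char}\,\F$ is $0$ or greater than $d$, and the tuple is isomorphic to $(\rho(X_1),\ldots,\rho(X_n))$ for a Leonard $n$-tuple $(X_1,\ldots,X_n)$ of diameter $1$.
\end{defn}

Call a Leonard pair {\it arithmetic} if both eigenvalue sequences are arithmetic progressions. For $d\geq2$ this means that $\beta=2$ is admissible and gives $\gamma_A=\gamma_B=0$.

\begin{prop}\label{K}
Assume $d\geq2$.
\begin{enumerate}
\item[{\rm (i)}] A tuple of Krawtchouk type is a Leonard $n$-tuple.
\item[{\rm (ii)}] A Leonard $n$-tuple $(A,B,A_3,\ldots,A_n)$ has Krawtchouk type if and only if $(A,B)$ is arithmetic and every $A_k$ lies in $\Span(I,A,B,AB-BA)$.
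\item[{\rm (iii)}] A tuple of Krawtchouk type determines $(X_1,\ldots,X_n)$ up to isomorphism.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Take $u,v$ to be eigenvectors of $X_k$. In the basis $\{u^{d-i}v^i\}$ the map $\rho(X_k)$ is diagonal, with entries in arithmetic progression. The other members are irreducible tridiagonal because $1,\ldots,d$ are nonzero in $\F$.

(ii) Let $(A,B)$ be arithmetic. By (PA1) the characteristic is $0$ or greater than $d$. We have $\vartheta_i=i(d-i+1)/d$, so by (PA3) there are unique $x_0,x_1,y_0,y_1,\psi\in\F$ with
\begin{equation}\label{Kpar}
\theta_i=(d-i)x_0+ix_1,\qquad\theta_i^*=(d-i)y_0+iy_1,\qquad\varphi_i=i(d-i+1)\psi .
\end{equation}
Define $X,Y$ by
\begin{equation}\label{XY}
Xu=x_0u+v,\qquad Xv=x_1v,\qquad Yu=y_0u,\qquad Yv=y_1v+\psi u .
\end{equation}
In the basis $\{d(d-1)\cdots(d-i+1)u^{d-i}v^i\}$ the maps $\rho(X),\rho(Y)$ have the form \eqref{split} with entries \eqref{Kpar}. So we may take $A=\rho(X)$ and $B=\rho(Y)$. The elements $I,A,B,AB-BA$ lie in the image of $\rho$ and are independent by Lemma~\ref{NT}. Hence they span the image, and $\rho$ is injective. This last argument applies to any Leonard pair in the image of $\rho$, and with the proof of (i) it gives the ``only if'' part.

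Conversely, suppose that every member has the form $\rho(X_k)$. If $z_0,z_1$ are the characteristic roots of $X_k$, those of $\rho(X_k)$ are $(d-i)z_0+iz_1$. These are distinct and lie in $\F$, so $X_k$ is multiplicity-free. If $w$ were an eigenvector of two of the $X_k$, then $w^d$ would be an eigenvector of two members, contrary to Lemma~\ref{irr}. So $(X_1,\ldots,X_n)$ is a Leonard $n$-tuple.

(iii) Suppose that $(\rho(X_k))_k$ and $(\rho(X_k'))_k$ are isomorphic. Order the eigenvalues of the first two members compatibly with the isomorphism. By Lemma~\ref{PA}, both $(X_1,X_2)$ and $(X_1',X_2')$ can be put in the form \eqref{XY}, and by \eqref{Kpar} the five scalars agree. So we may assume $X_1=X_1'$ and $X_2=X_2'$. The isomorphism then commutes with both members of a Leonard pair, so it is a scalar. Since $\rho$ is injective, $X_k=X_k'$ for all $k$.
\end{proof}

\section{The third member of a Leonard triple}

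In this section $(A,B,C)$ is a Leonard triple with $d\geq2$. By Lemma~\ref{NT} there are unique scalars such that
\begin{equation}\label{five}
C=eI+fA+f^*B+gAB+g^*BA .
\end{equation}
We determine them by comparing \eqref{five} with the corresponding expression for $B$ in terms of $A$ and $C$.

\begin{lem}\label{quad}
Assume $(g,g^*)\neq(0,0)$. Then $gg^*\neq0$. With $t=-g^*/g$, the scalar $\beta=t+t^{-1}$ is admissible and
\begin{equation}\label{ff}
(1-t)f=tg\gamma_B,\qquad(1-t)f^*=tg\gamma_A .
\end{equation}
Moreover $B-h(AC-t^{-1}CA)\in\Span(I,A,C)$ for some $h\neq0$.
\end{lem}
\begin{proof}
Let $L=f^*+gx+g^*y$. By \eqref{five}, and by Lemma~\ref{NT} for the pair $(A,C)$,
\begin{equation}\label{two}
C=eI+fA+L\circ B,\qquad B=e'I+f'A+M\circ C
\end{equation}
for some scalars $e',f'$ and some $M=f''+hx+h^*y$. Compare entries in a standard basis for $A$. This shows that $Q=LM-1$ vanishes at $(\theta_i,\theta_j)$ whenever $|i-j|=1$. As $Q$ has degree at most two,
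\[
Q(x,\theta_1)=\kappa(x-\theta_0)(x-\theta_2),\qquad Q(\theta_1,y)=\kappa'(y-\theta_0)(y-\theta_2),
\]
where $\kappa=gh$ and $\kappa'=g^*h^*$. Evaluating at $x=y=\theta_1$ gives $\kappa=\kappa'$. If $\kappa=0$, then $L(x,\theta_1)$ and $L(\theta_1,y)$ are invertible polynomials, so $g=g^*=0$. Hence $gh=g^*h^*=\kappa\neq0$. This proves the first and last assertions.

The coefficient of $xy$ in $Q$ is $gh^*+g^*h=-\kappa\beta$. Let $P=x^2-\beta xy+y^2-\gamma(x+y)-\varrho$, with $\gamma,\varrho$ chosen so that $P(x,\theta_1)=(x-\theta_0)(x-\theta_2)$. Then $Q-\kappa P$ is a scalar multiple of $(x-\theta_1)(y-\theta_1)$ and has no $xy$ term. So $Q=\kappa P$. For $1\leq i\leq d-1$ the roots of $P(x,\theta_i)$ are therefore $\theta_{i-1}$ and $\theta_{i+1}$, and their sum is $\beta\theta_i+\gamma$. Hence $\beta$ is admissible and $P=P_A$.

Substituting the first equation of \eqref{two} into the second gives
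\[
\kappa P_A\circ B+f(h+h^*)A^2\in\Span(I,A).
\]
The elements $I,A,A^2$ are independent, so Lemma~\ref{AW} yields $\kappa\gamma_B+f(h+h^*)=0$. In other words $\gamma_B+f(1/g+1/g^*)=0$. The same argument for $(B,A,C)$ gives $\gamma_A+f^*(1/g+1/g^*)=0$. These two equations are \eqref{ff}.
\end{proof}

Suppose instead that $g=g^*=0$. Then $ff^*\neq0$, since $C$ commutes with neither $A$ nor $B$. After passing to affine transforms we have $A+B+C=0$.

\begin{lem}\label{lin}
Assume $A+B+C=0$. Then $\beta=2$ is admissible and gives $\gamma_A=\gamma_B=\gamma_C$.
\end{lem}
\begin{proof}
First let $d\geq3$ and let $\beta$ be admissible. Evaluating $P_A\circ(A+B+C)=0$ with Lemma~\ref{AW} gives
\[
(2-\beta)A^3+(\gamma_B+\gamma_C-2\gamma_A)A^2\in\Span(I,A).
\]
So $\beta=2$ and $3\gamma_A=\gamma_A+\gamma_B+\gamma_C$. By symmetry $3\gamma_A=3\gamma_B=3\gamma_C$. Finally $3\neq0$ in $\F$, because $3(\theta_1-\theta_2)=\theta_0-\theta_3\neq 0$.

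Now let $d=2$ and $\beta=2$. The commutators $AB-BA$, $BC-CB$, $CA-AC$ are equal. In a standard basis for any member $X$, this commutator is irreducible tridiagonal with zero diagonal. Its kernel is therefore spanned by a vector $w$ whose first and last coordinates are nonzero and whose middle coordinate is zero. Thus $U_X=\Span(w,Xw)$ is the sum of the first and last eigenspaces of $X$. If $s_X$ is the sum of the first and last eigenvalues of $X$, then $X^2w\in s_XXw+\F w$.

By Lemma~\ref{irr} we have $U_A\neq U_B$, so $Bw\notin U_A$. Since $ABw=BAw$,
\[
C^2w=A^2w+2ABw+B^2w .
\]
Reduce this modulo $U_A$, noting that $A$ acts on $V/U_A$ as $\theta_1$ and that $Cw\equiv-Bw$. We get $-s_C=2\theta_1+s_B$. Therefore $\gamma_A=s_A-2\theta_1=s_A+s_B+s_C$, which is symmetric in $A,B,C$.
\end{proof}

\begin{defn}
Define $\tau(A,B,C)=-g^*/g$ if $(g,g^*)\neq(0,0)$, and $\tau(A,B,C)=1$ otherwise.
\end{defn}

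The scalar $\tau$ is nonzero, and it is invariant under affine isomorphism.

\begin{lem}\label{alt}
Exchanging two members of a Leonard triple replaces $\tau$ by $\tau^{-1}$.
\end{lem}
\begin{proof}
If $g=g^*=0$, then each member lies in the span of $I$ and the other two, so $\tau=1$ in every order. Otherwise the claim for $A,B$ follows from \eqref{five}, and the claim for $B,C$ is the last assertion of Lemma~\ref{quad}. Exchanging $A,C$ is a product of three such exchanges.
\end{proof}

\section{The condition for $(A,B,H_t)$ to be a Leonard triple}

We turn to existence. The idea is to deform the given pair into a generic pair of QRacah type, apply Lemma~\ref{Huang}, and specialize. This works in every characteristic, and also for $t=\pm1$.

\begin{prop}\label{exist}
Let $(A,B)$ be a Leonard pair with $d\geq2$. Let $0\neq t\in\F$ be such that $\beta=t+t^{-1}$ is admissible. Then $(A,B,H_t)$ is a Leonard triple if and only if $\Delta_A\Delta_B\neq0$ and $H_t$ is multiplicity-free.
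\end{prop}
\begin{proof}
The conditions are necessary by Lemma~\ref{H}(ii) and because members of a Leonard triple are multiplicity-free. Assume that they hold. By Lemmas~\ref{H}(ii) and \ref{irr}, it suffices to find an eigenbasis of $H_t$ in which $A$ and $B$ are tridiagonal. Take $A,B$ in the form \eqref{split}.

{\it Step 1: deformation.} Let $T,U$ be indeterminates and let $R$ be the localization of $\F[T,U]$ at the maximal ideal $(T-t,U-\varphi_1)$. Its residue field is $\F$. Put $\tilde\theta_i=\theta_i$ and $\tilde\theta_i^*=\theta_i^*$ for $i\leq2$, and continue both sequences by (PA5) with $T+T^{-1}$ in place of $\beta$. These elements of $R$ have residues $\theta_i,\theta_i^*$. In particular $\tilde\theta_0-\tilde\theta_d$ is a unit.

Put $\tilde\varphi_1=U$, define the $\tilde\phi_i$ by (PA4), and then define the remaining $\tilde\varphi_i$ by (PA3). For $i=1$ the equations (PA3) and (PA4) are the same, so both hold for all $i$. The $\tilde\varphi_i,\tilde\phi_i$ lie in $R$ and have residues $\varphi_i,\phi_i$. Conditions (PA1) and (PA2) hold because they hold for the residues.

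By Lemma~\ref{PA} we obtain a Leonard pair $(\tilde A,\tilde B)$ of the form \eqref{split} over an algebraic closure $\mathbb{L}$ of $\F(T,U)$. Let $\tilde H=H_T(\tilde A,\tilde B)$. The matrices $\tilde A,\tilde B,\tilde H$ have entries in $R$ and reduce to $A,B,H_t$. Also $\Delta_{\tilde A}\Delta_{\tilde B}\neq0$, since its residue is nonzero.

{\it Step 2: the generic triple.} Let $\mathbb{L}_0$ be the algebraic closure of $\F(T)$ in $\mathbb{L}$. Choose $q\in\mathbb{L}_0$ with $q^{-2}=T$; it is not a root of unity. By Lemma~\ref{H}(iii), affine transforms of $\tilde A,\tilde B$ with coefficients in $\mathbb{L}_0$ have eigenvalue sequences as in \eqref{qR}, with $a,b\in\mathbb{L}_0$. For the transformed pair, the first split scalar is $U$ times a nonzero element of $\mathbb{L}_0$. Choose $c\in\mathbb{L}$ so that it equals the scalar $\varphi_1$ of \eqref{qR}. Then $c\notin\mathbb{L}_0$, so the hypotheses of Lemma~\ref{Huang} that involve $c$ hold. Those on $a^2$ and $b^2$ follow from (PA1), because
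\[
[aq^{2i-d}]_+-[aq^{2j-d}]_+=[q^{i-j}]_-[aq^{i+j-d}]_- .
\]
The transformed pair and the pair of Lemma~\ref{Huang} share $\theta,\theta^*,\varphi_1$, so they are isomorphic. For the latter pair both scalars $\gamma$ vanish, so \eqref{qC} is an affine transform of $H_T$. By Lemma~\ref{H}(i), $(\tilde A,\tilde B,\tilde H)$ is a Leonard triple over $\mathbb{L}$.

{\it Step 3: specialization.} By Chevalley's extension theorem, some valuation ring $\mathcal{O}$ of $\mathbb{L}$ dominates $R$. Let $\{\tilde\eta_i\}$ be an eigenvalue sequence of $\tilde H$. The $\tilde\eta_i$ are integral over $R$, so they lie in $\mathcal{O}$. Their residues $\eta_i$ are the roots of the characteristic polynomial of $H_t$. By assumption these are distinct and lie in $\F$. Hence the projection
\[
\tilde E_i=\prod_{j\neq i}\frac{\tilde H-\tilde\eta_jI}{\tilde\eta_i-\tilde\eta_j}
\]
has entries in $\mathcal{O}$, and it reduces to the spectral projection $E_i$ of $H_t$ for $\eta_i$. For $|i-j|>1$ we have $\tilde E_i\tilde A\tilde E_j=\tilde E_i\tilde B\tilde E_j=0$. Taking residues gives $E_iAE_j=E_iBE_j=0$, as required.
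\end{proof}

\section{Classification of the Leonard triples}

\begin{thm}\label{main}
Let $\F$ be any field and let $d\geq2$. Elements $A,B,C$ of $\End(V)$ form a Leonard triple if and only if one of the following holds.
\begin{enumerate}
\item[{\rm (i)}] $(A,B,C)$ has Krawtchouk type.
\item[{\rm (ii)}] $(A,B)$ is a Leonard pair and $C=\lambda H_t(A,B)+\mu I$, where $t,\lambda,\mu\in\F$, $t\lambda\neq0$, the scalar $\beta=t+t^{-1}$ is admissible, $\Delta_A\Delta_B\neq0$, and $H_t$ is multiplicity-free.
\end{enumerate}
The two cases are mutually exclusive. When ${\rm char}\,\F$ is $0$ or greater than $d$, the isomorphism classes in {\rm (i)} correspond bijectively to those of Leonard triples of diameter $1$. In {\rm (ii)} we have $t=\tau(A,B,C)$, and two triples are isomorphic if and only if they have the same $(t,\lambda,\mu)$ and their pairs $(A,B)$ have a common parameter array.
\end{thm}
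\begin{proof}
Each of (i), (ii) is sufficient, by Propositions~\ref{K} and \ref{exist}. Now let $(A,B,C)$ be a Leonard triple, written as in \eqref{five}, and put $t=\tau(A,B,C)$. If $C$ is an affine transform of $H_t$, then (ii) holds by Proposition~\ref{exist}.

Suppose $(g,g^*)\neq(0,0)$. If $t\neq1$, then \eqref{ff} gives $C=eI+g(1-t)^{-1}H_t$. If $t=1$, then $g^*=-g$ and \eqref{ff} gives $\gamma_A=\gamma_B=0$, so (i) holds by Proposition~\ref{K}(ii).

Suppose $g=g^*=0$. By Lemma~\ref{H}(i) and Proposition~\ref{K}(ii) we may pass to affine transforms, so assume $A+B+C=0$. By Lemma~\ref{lin}, $\beta=2$ is admissible and $\gamma_A=\gamma_B=\gamma$, say. If $\gamma\neq0$ then $C=-\gamma^{-1}H_1$. If $\gamma=0$ then (i) holds by Proposition~\ref{K}(ii).

In any representation as in (ii), the coefficients of $AB$ and $BA$ show that $t=\tau(A,B,C)$. Then $\lambda,\mu$ are unique because $H_t$ is not a scalar. The isomorphism statements now follow from Lemma~\ref{PA} and Proposition~\ref{K}(iii). A triple of Krawtchouk type has $\tau=1$, and $\Delta_A=\gamma_A^2=0$ for $\beta=2$, so it does not satisfy (ii).
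\end{proof}

\begin{cor}
Let $(A,B)$ be a Leonard pair with $d\geq3$ that is not arithmetic. Up to affine transforms of the third member, it extends to at most two Leonard triples. It extends to at most one if $\beta=\pm2$, and to none if $\Delta_A\Delta_B=0$.
\end{cor}
\begin{proof}
Only case (ii) can occur, and $t$ is a root of $x^2-\beta x+1$ for the unique admissible $\beta$.
\end{proof}

\section{The eigenvalues of $H_t$ and the six normal forms}

To make Theorem~\ref{main}(ii) explicit we need the characteristic roots of $H_t$. They can be computed after extending the field, so in this section $\F$ is algebraically closed and $d\geq2$. When ${\rm char}\,\F\neq2$ we abbreviate
\[
n_i=a+b+i-\tfrac{d+1}2,\qquad n_i'=-a+b+i-\tfrac{d+1}2 .
\]

\begin{defn}\label{forms}
Given $0\neq t\in\F$ and scalars $a,b,c$, define $\theta,\theta^*,\theta^\e,\varphi,\phi$ and $C$ as follows, with $A,B$ as in \eqref{split}. In (II)--(IV), the sequences $\theta^*$ and $\theta^\e$ come from $\theta$ by replacing $a$ with $b$ and $c$ respectively. In (V) and (VI), $s=a+b$.
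\begin{description}
\item[{\rm (I)}] $t\neq\pm1$. Fix one $q$ with $q^{-2}=t$, require $abc\neq0$, and use \eqref{qR}, \eqref{qC}.
\item[{\rm (II)}] $t=1$ and ${\rm char}\,\F\neq2$:
\begin{gather*}
\theta_i=(a+i-\tfrac d2)^2,\qquad C=\big(a^2+b^2+c^2+\tfrac{d(d+2)}4\big)I-A-B,\\
\varphi_i=i(d-i+1)(c^2-n_i^2),\qquad\phi_i=i(d-i+1)(c^2-n_i'^2).
\end{gather*}
\item[{\rm (III)}] $t=-1$, ${\rm char}\,\F\neq2$ and $d$ is odd:
\begin{gather*}
\theta_i=(-1)^i(a+i-\tfrac d2),\qquad C=AB+BA+\big(a^2+b^2-c^2-\tfrac{(d+1)^2}4\big)I,\\
\varphi_i=\phi_i=i(d-i+1)\quad(i\text{ even}),\qquad\varphi_i=c^2-n_i^2,\quad\phi_i=c^2-n_i'^2\quad(i\text{ odd}).
\end{gather*}
\item[{\rm (IV)}] $t=-1$, ${\rm char}\,\F\neq2$ and $d$ is even. With $k_i$ the even one of $i$ and $d-i+1$:
\begin{gather*}
\theta_i=(-1)^i(a+i-\tfrac d2),\qquad C=AB+BA+\big(c(d+1)-2ab\big)I,\\
\varphi_i=-k_i\big(c+(-1)^in_i\big),\qquad\phi_i=-k_i\big(c-(-1)^in_i'\big).
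\end{gather*}
\item[{\rm (V)}] $t=1$, ${\rm char}\,\F=2$ and $d=3$. Here $C=A+B$ and
\begin{gather*}
\theta=(0,a,1,a+1),\qquad\theta^*=(0,b,1,b+1),\qquad\theta^\e=(c,c+s,c+1,c+s+1),\\
\varphi=\big(c(c+s+1),\ 1,\ (c+1)(c+s)\big),\\
\phi=\big((c+b)(c+a+1),\ 1,\ (c+a)(c+b+1)\big).
\end{gather*}
\item[{\rm (VI)}] $t=1$, ${\rm char}\,\F=2$ and $d=2$. Here $C=A+B$ and
\begin{gather*}
\theta=(0,a,1),\qquad\theta^*=(0,b,1),\qquad\theta^\e=(0,s+1,1),\\
\varphi=(c,\ c+s+1),\qquad\phi=(c+b,\ c+a).
\end{gather*}
\end{description}
Call $(a,b,c;t)$ {\it feasible} if one of (I)--(VI) applies, each of $\theta,\theta^*,\theta^\e$ has distinct terms, and all $\varphi_i,\phi_i$ are nonzero.
\end{defn}

In characteristic zero, (II) is a normalization of the Racah algebra modules of \cite{HB}, and (III), (IV) are the Bannai--Ito modules of \cite{H20}. The pair $(A,B)$ in (V) has the orphan type of \cite{T05}. The proof below is an algebraic version of the classical limits from $q$-Racah to Racah and Bannai/Ito parameters.

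\begin{lem}\label{roots}
In each of {\rm (I)--(VI)} the characteristic polynomial of $C$ is $\prod_{i=0}^d(x-\theta_i^\e)$. If $\theta_0\neq\theta_d$, then {\rm (PA3)} and {\rm (PA4)} hold.
\end{lem}
\begin{proof}
Throughout the proof we multiply (PA3) and (PA4) by $\theta_0-\theta_d$.

{\it Case} (I). By Lemma~\ref{Huang} the identities hold when $a,b,c,q$ are independent indeterminates over $\F$. Hence they hold for all nonzero $a,b,c,q$ with $q^4\neq1$, in any extension of $\F$.

For (II)--(IV) we apply (I) over $\F((z))$ with parameters $\hat a,\hat b,\hat c,q$ specified below. We replace each of the three matrices $X$ by $X'=(X-\mu I)/\sigma$, and conjugate by a diagonal matrix to restore the form \eqref{split}. This divides $\varphi_i,\phi_i$ by $\sigma^2$ and preserves the identities. It remains to see that the resulting data lie over $\F[[z]]$ and take the stated values at $z=0$. We use the fact that $x=1+rz+O(z^2)$ implies $[x]_+=2+r^2z^2+O(z^3)$ and $[x]_-=2rz+O(z^2)$.

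{\it Case} (II). Take $q=1+z$ and $\hat a=1+2az$, and define $\hat b,\hat c$ likewise. Take $\mu=2$ and $\sigma=4z^2$. The expansions above give the stated $\theta,\theta^*,\theta^\e,\varphi,\phi$ at once. Multiplying \eqref{qC} by $[q]_+$ gives
\[
\big(4+\tfrac\sigma2\big)I+\sigma[q]_+C'=\Big(8+2\sigma\big(a^2+b^2+c^2+\tfrac{(d+1)^2}4\big)\Big)I-4I-2\sigma(A'+B')+O(z^3).
\]
So $C'$ has entries in $\F[[z]]$ and has the stated value at $z=0$.

{\it Cases} (III), (IV). Let $\iota^2=-1$ and $\omega=\iota^{d+1}$. Take $q=\iota(1+z)$ and $\hat a=-\omega(1+2az)$, and define $\hat b,\hat c$ likewise. Take $\mu=0$ and $\sigma=-4\iota z$. Since $[\iota x]_\pm=\iota[x]_\mp$, we get $[\hat aq^{2i-d}]_+=\sigma(-1)^i(a+i-\frac d2)+O(z^2)$. Put $m_i=\hat a\hat bq^{2i-d-1}=(-1)^i\omega(1+2n_iz)+O(z^2)$. Up to higher powers of $z$, the two factors of $\varphi_i$ are as follows.
\[
\begin{array}{l|c|c}
&[q^i]_-[q^{d-i+1}]_-&[\hat c]_+-[m_i]_+\\ \hline
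d\text{ odd},\ i\text{ odd}&4\omega&-4\omega(c^2-n_i^2)z^2\\
d\text{ odd},\ i\text{ even}&4\omega\, i(d-i+1)z^2&-4\omega\\
d\text{ even}&4\omega k_iz&-4\omega\big(c+(-1)^in_i\big)z
\end{array}
\]
Dividing their product by $\sigma^2=-16z^2$ gives the stated $\varphi_i$. For $\phi_i$, replace $m_i$ by $(-1)^{i+d+1}\omega(1+2n_i'z)+O(z^2)$. Next, $[q^2]_-=-4z+O(z^2)$, so the second term of \eqref{qC} contributes $A'B'+B'A'+O(z)$ to $C'$. For the first term, $\sigma[q]_+=8z^2+O(z^3)$, while modulo $z^3$ the numerator is
\[
8\big(a^2+b^2-c^2-\tfrac{(d+1)^2}4\big)z^2\quad(d\text{ odd}),\qquad 8\big(c(d+1)-2ab\big)z^2\quad(d\text{ even}).
\]

{\it Case} (V). Put $r=c(c+s+1)$. Then $\varphi=(r,1,r+s)$, $\phi=(r+ab+b,1,r+ab+a)$ and $\vartheta=(1,0,1)$, which gives (PA3) and (PA4). The matrix $C$ is tridiagonal with diagonal $(0,s,0,s)$ and with $C_{i,i-1}C_{i-1,i}=\varphi_i$. Writing $y=x^2+sx$, its characteristic polynomial is
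\[
y(y+r+1)+(r+s)(y+r)=\big(x^2+(s+1)x+r\big)\big(x^2+(s+1)x+r+s\big).
\]
The two factors have roots $c,\ c+s+1$ and $c+1,\ c+s$.

{\it Case} (VI). Here $\vartheta=(1,1)$, which gives (PA3) and (PA4). The characteristic polynomial of $C$ is $x(x^2+sx+c)+(c+s+1)x=x(x+1)(x+s+1)$.
\end{proof}

\begin{thm}\label{normal}
Let $\F$ be algebraically closed and let $d\geq2$. Each feasible $(a,b,c;t)$ gives a Leonard triple with $\tau=t$ that is not of Krawtchouk type. Every Leonard triple not of Krawtchouk type is affinely isomorphic to one of these. Two feasible sequences give affinely isomorphic triples if and only if they have the same $t$ and their parameters $(a,b,c)$ are related by a sequence of the following moves.
\begin{center}
\begin{tabular}{l|l}
{\rm (I)}&invert one of $a,b,c$; negate two of $a,b,c$\\
{\rm (II), (III)}&negate one of $a,b,c$\\
{\rm (IV)}&negate two of $a,b,c$\\
{\rm (V)}&add $1$, $a$ or $b$ to $c$\\
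{\rm (VI)}&pass to $(a+1,b,c+b)$ or to $(a,b+1,c+a)$
\end{tabular}
\end{center}
\end{thm}
\begin{proof}
Let $(a,b,c;t)$ be feasible. Condition (PA5) holds with $\beta=t+t^{-1}$, so $(A,B)$ is a Leonard pair by Lemmas~\ref{PA} and \ref{roots}. We have $\Delta_A\neq0$ in (I) by Lemma~\ref{H}(iii), $\Delta_A=4$ in (II)--(IV), and $\Delta_A=1$ in (V), (VI). The same holds for $B$. The common value of $\gamma_A,\gamma_B$ is $0$ if $t\neq1$ and nonzero if $t=1$, so $C$ is an affine transform of $H_t$. The first assertion now follows from Lemma~\ref{roots} and Theorem~\ref{main}.

Next let $(A,B)$ be any Leonard pair with $t+t^{-1}$ admissible and $\Delta_A\Delta_B\neq0$. An affine transform brings $\theta$ to the listed form, as follows.
\begin{itemize}
\item If $t\neq\pm1$, use Lemma~\ref{H}(iii).
\item If $t=1$ and ${\rm char}\,\F\neq2$, then $\gamma_A^2=\Delta_A\neq0$. Scale so that $\gamma_A=2$. Then $\theta_i$ is a monic quadratic in $i$, and we complete the square.
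\item If $t=-1$ and ${\rm char}\,\F\neq2$, translate so that $\gamma_A=0$. Then $\theta_i=(-1)^i(\alpha+\alpha'i)$, where $\alpha'\neq0$ since $\theta_0\neq\theta_2$. Scale so that $\alpha'=1$.
\item If $t=1$ and ${\rm char}\,\F=2$, arrange $\gamma_A=1$ and $\theta_0=0$. Then $\theta_{i+2}=\theta_i+1$, which forces $d\leq3$.
\end{itemize}
Treat $\theta^*$ in the same way. We can then choose $c$ so that $\varphi_1$ has the listed value. Indeed $\theta_0\neq\theta_d$ implies $[q^d]_-\neq0$ in (I), and $d\neq0$ in $\F$ in (II) and (IV). By Lemma~\ref{roots} all the $\varphi_i,\phi_i$ then have the listed values, and $H_t$ is multiplicity-free exactly when the $\theta_i^\e$ are distinct. With Theorem~\ref{main} this proves the second assertion.

By Theorem~\ref{main} and Lemma~\ref{H}(i), two of the listed triples are affinely isomorphic if and only if they have the same $t$ and their pairs $(A,B)$ are affinely isomorphic. The sequences $\theta,\theta^*$ determine $a,b$. Then $\varphi_1$ determines $c$ up to inversion in (I), up to sign in (II) and (III), up to adding $s+1$ in (V), and uniquely in (IV) and (VI).

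It remains to find the affine transforms of $\theta$ and of its reversal that again have the listed form. That form prescribes $\gamma_A,\varrho_A$ in (I) and (II), $\gamma_A,\theta_0+\theta_1$ in (III) and (IV), and $\gamma_A,\theta_0$ in (V) and (VI). This leaves only the operations in the following table and their composites. Their effect on $(a,b,c)$ is read off from Lemma~\ref{PA}.
\[
\begin{array}{c|cc|c|c|c|c}
&\multicolumn{2}{c|}{\rm (I)}&{\rm (II),(III)}&{\rm (IV)}&{\rm (V)}&{\rm (VI)}\\ \hline
\text{new }\theta_i&\theta_{d-i}&-\theta_i&\theta_{d-i}&-\theta_{d-i}&\theta_{d-i}+\theta_d&\theta_{d-i}+\theta_d\\
\text{new }(a,c)&(a^{-1},c)&(-a,-c)&(-a,c)&(-a,-c)&(a,c+b)&(a+1,c+b)
\end{array}
\]
The operations on $\theta^*$ act in the same way with $a$ and $b$ exchanged. Together with the ambiguity in $c$, these generate exactly the stated moves.
\end{proof}

\section{Classification of the Leonard $n$-tuples}

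\begin{thm}\label{tuples}
Let $\F$ be any field, $n\geq4$ and $d\geq2$. Then every Leonard $n$-tuple of diameter $d$ has Krawtchouk type. Hence there are none if $0<{\rm char}\,\F\leq d$. Otherwise $\rho$ induces a bijection from the isomorphism classes of Leonard $n$-tuples of diameter $1$ to those of diameter $d$.
\end{thm}
\begin{proof}
Let $A,B,C,D$ be four of the members. We show that $(A,B,C)$ has Krawtchouk type. Since $C$ is arbitrary, the theorem then follows from Proposition~\ref{K}.

Work in a standard basis for $A$, and translate $A$ so that $\theta_1=0$. For two other members $X,Y$ and for $|i-j|=1$ put $\ell_{ij}(X,Y)=Y_{ij}/X_{ij}$. These scalars are nonzero, and
\begin{equation}\label{mult}
\ell_{ij}(B,C)\,\ell_{ij}(C,D)=\ell_{ij}(B,D).
\end{equation}
If $(A,X,Y)$ satisfies Theorem~\ref{main}(ii), then $\ell_{ij}=\lambda L_t(\theta_i,\theta_j)$ with $t=\tau(A,X,Y)$. Since $\gamma_A=\theta_0+\theta_2$, this gives
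\begin{equation}\label{ell}
\ell_{01}=\lambda(\theta_0+t\theta_2),\qquad\ell_{21}=\lambda(\theta_2+t\theta_0),\qquad\ell_{12}=t\ell_{01}.
\end{equation}
If $(A,X,Y)$ has Krawtchouk type, then $\ell_{ij}$ depends only on $\theta_i-\theta_j$ by Proposition~\ref{K}(ii), so $\ell_{12}=\ell_{01}$. In both cases $\tau(A,X,Y)=\ell_{12}/\ell_{01}$. Therefore \eqref{mult} gives
\begin{equation}\label{cocycle}
\tau(A,B,C)\,\tau(A,C,D)=\tau(A,B,D),
\end{equation}
and this holds for every ordering of the four members.

Put $t=\tau(A,B,C)$ and $t'=\tau(A,C,D)$, so that $\tau(A,B,D)=tt'$. We apply \eqref{cocycle} to three other orderings, using Lemma~\ref{alt}. The ordering $(C,A,B,D)$ gives $\tau(B,C,D)=tt'$. The ordering $(B,A,C,D)$ then gives $tt'^2=1$, and $(D,A,B,C)$ gives $t^2t'=1$. Hence $t'=t$ and $t^3=1$.

Suppose $t\neq1$. Then ${\rm char}\,\F\neq3$. By \eqref{ell}, the ratio $\ell_{01}/\ell_{21}$ equals
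\[
m=\frac{\theta_0+t\theta_2}{\theta_2+t\theta_0}
\]
for both $(B,C)$ and $(C,D)$. For $(B,D)$ it equals $m^{-1}$, because $\tau(A,B,D)=t^{-1}$. So $m^3=1$ by \eqref{mult}. This is impossible, since $\theta_0,0,\theta_2$ are distinct and
\[
(\theta_0+t\theta_2)^3-(\theta_2+t\theta_0)^3=3t(1-t)\theta_0\theta_2(\theta_0-\theta_2).
\]

Thus $\tau(A,B,C)=\tau(A,B,D)=1$. If $(A,B,C)$ were not of Krawtchouk type, then $\gamma_A\neq0$ for $\beta=2$, so $(A,B,D)$ would not be of Krawtchouk type either. Both $C$ and $D$ would then be affine transforms of $H_1(A,B)$. They would commute, which the members of a Leonard pair of positive diameter do not.
\end{proof}

\begin{cor}
Let $n\geq4$ and $d\geq1$. A Leonard $n$-tuple of diameter $d$ over $\F$ exists if and only if $|\F|\geq2n-1$ and ${\rm char}\,\F$ is $0$ or greater than $d$.
\end{cor}
\begin{proof}
One of diameter $1$ exists exactly when $\mathbb{P}^1(\F)$ has at least $2n$ points. Now apply Theorem~\ref{tuples}.
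\end{proof}

\section{Comments}

Let $(A,B,C)$ be a Leonard triple with $d\geq2$ that is not of Krawtchouk type, and let $t=\tau(A,B,C)$. By Lemma~\ref{alt} and Theorem~\ref{main}, the members $C,A,B$ are affine transforms of
\[
H_t(A,B),\qquad H_t(B,C),\qquad H_t(C,A)
\]
respectively. In case (I) these three statements become the $\mathbb{Z}_3$-symmetric Askey-Wilson relations of \cite{H12}.

In characteristic two the feasibility conditions for $t=1$ are especially simple. In (V) they say that $1,a,b,c$ are linearly independent over $\F_2$. In (VI) they say that $1,a,b$ are linearly independent over $\F_2$ and that $c\notin\{0,a,b,a+b+1\}$. The eigenvalues in (VI) do not depend on $c$. Over an infinite field of characteristic two this gives infinitely many nonisomorphic triples with the same three spectra, none of Krawtchouk type. For the QRacah type of \cite{H12} there are at most four \cite[Section 17]{H12}.

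\end{document}
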